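\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{que}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\bMod}{\overline{\operatorname{Mod}}}
\newcommand{\CRS}{\operatorname{CRS}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Artin group of type $D_5$ embeds in no braid group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n\ge5$ and every $N$, we prove that each homomorphism from the Artin group $A(D_n)$ to the braid group $B_N$ factors through the folding map $A(D_n)\to B_n$. In particular $A(D_n)$ is not a subgroup of any braid group. This settles, in type $D_n$ with $n\ge 5$, a question of Roushon. The same holds for braid groups of all compact oriented surfaces other than the sphere and the torus. We also show that the Perron--Vannier embedding is optimal: the least genus of a surface with boundary whose mapping class group contains $A(D_n)$ is $\lfloor (n-1)/2\rfloor$, even if we allow any number of marked points and let them be permuted.
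\end{abstract}

\section{Introduction}

Artin groups of spherical type generalize braid groups, and one would like to know whether they are in fact subgroups of braid groups. Roushon \cite{Rou} asked this for all spherical types. The answer is yes for the types $A_n$, $B_n$ and $I_2(m)$; see \cite{Crisp}. This article treats the remaining infinite family.

Let $B_n=\langle\sigma_1,\dots,\sigma_{n-1}\rangle$ be the braid group. The \emph{Artin group $A(D_n)$} is obtained from $B_n$ by adding a generator $\sigma_1'$ that satisfies the braid relation with $\sigma_2$ and commutes with every other $\sigma_i$. The \emph{folding map} $\pi$ sends $\sigma_1'$ to $\sigma_1$ and fixes each $\sigma_i$. Its kernel is free of rank $n-1$, so there is a split exact sequence
\begin{equation}\label{fold}
1\to F_{n-1}\to A(D_n)\xrightarrow{\ \pi\ }B_n\to1 .
\end{equation}
Perron and Vannier \cite{PV} identified \eqref{fold} with the Birman exact sequence of a surface of genus $\lfloor (n-1)/2\rfloor$ with boundary, restricted to the group generated by a chain of $n-1$ Dehn twists. In particular $A(D_n)$ embeds in the mapping class group of that surface with one marked point; see also \cite[Theorem 3.5]{CaP}.

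In what follows a \emph{surface} is compact, connected and oriented, and is \textbf{neither the sphere nor the torus}. For a finite set $P$ in the interior of a surface $S$, let $\Mod(S,P)$ be the group of isotopy classes of orientation-preserving homeomorphisms that fix $\partial S$ pointwise and preserve $P$ as a set. The kernel of $\Mod(S,P)\to\Mod(S)$ is the \emph{surface braid group} $B(S,P)$. If $S$ is a disc and $|P|=N$, it is $B_N$.

\begin{thm}[\bf Homomorphisms from type $D$ to braid groups]\label{main}
Let $n\ge5$. Every homomorphism from $A(D_n)$ to a surface braid group $B(S,P)$ factors through $\pi$. In particular, $A(D_n)$ does not embed in $B_N$ for any $N$.
\end{thm}

\begin{remark}
The factorization fails for $n=4$: there is a homomorphism $A(D_4)\to B_4$ that fixes each $\sigma_i$ and sends $\sigma_1'$ to $\sigma_3$. We do not decide whether $A(D_4)$ embeds in a braid group.
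\end{remark}

Distinct standard generators of an Artin group are distinct elements. So Theorem \ref{main} also rules out an embedding for every Artin group whose Coxeter graph contains $D_5$ as a full subgraph.

Theorem \ref{main} says that the genus in the Perron--Vannier embedding cannot be traded for marked points in a disc. Our second theorem says that it cannot be lowered at all.

\begin{thm}[\bf Minimal genus]\label{genus}
Let $n\ge5$.\\
(1) If $S$ has genus less than $\lfloor (n-1)/2\rfloor$, then for every $P$, every homomorphism $A(D_n)\to\Mod(S,P)$ factors through $\pi$.\\
(2) The least genus of a surface $S$ such that $A(D_n)$ embeds in $\Mod(S,P)$ for some $P$ is $\lfloor (n-1)/2\rfloor$.
\end{thm}

Our argument needs the whole group $F_{n-1}$, and not only a subgroup of finite index. The following questions are left open.

\begin{que}[\bf Remaining cases]
Do the Artin groups of types $D_4$, $F_4$, $H_3$ and $H_4$ embed in braid groups? Does a finite index subgroup of $A(D_5)$ embed in a braid group?
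\end{que}

\medskip
\noindent{\large\bf Earlier work}
\medskip

Crisp and Paris \cite[Proposition 2.6]{CrP} showed that $A(D_n)$ has no embedding in the Artin group of type $B_n$ that commutes with the two projections to the braid group. Castel and Paris \cite[Theorem 2.1]{CaP} classified the homomorphisms $A(D_n)\to B_n$ for $n\ge5$. Their result contains the case of Theorem \ref{main} with target $B_n$.

Chen, Kordek and Margalit \cite{CKM} classified the homomorphisms $B_n\to B_N$ for $n\ge5$ and $N\le2n$. De Pool, Huxford, Minahan and Schillewaert \cite{DHMS} recently classified the \emph{irreducible} ones for all $N$. An embedding of $A(D_n)$ could be reducible, and passing to its pieces replaces $A(D_n)$ by a subgroup of finite index. For this reason we do not use \cite{DHMS} but argue directly with such subgroups. Castel \cite{Cas}, and then Chen and Mukherjea \cite{CM}, classified the homomorphisms from $B_n$ to mapping class groups of small genus in which no marked points are permuted. We use Castel's theorem to deduce Theorem \ref{genus}.

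\medskip
\noindent{\large\bf Strategy of the proof of Theorem \ref{main}}
\medskip

It is enough to treat $n=5$. The group $F_4$ is generated by elements $a_i=\sigma_i'\sigma_i^{-1}$, where $\sigma_i$ and $\sigma_i'$ commute and are conjugate by an element of $F_4$. By induction we may assume that the image of $F_4$ is irreducible. We attach to each conjugate of $\sigma_1$ the canonical reduction system of the image of one of its powers, and we show that each $a_i$ is supported in discs bounded by the resulting curves.

Next we take such a curve enclosing as many marked points as possible. An element of $F_4$ moves it off itself, and a lemma on displaced discs shows that the points it encloses, together with their images, form an $F_4$-invariant set $U$. This set has room for only two disjoint curves of maximal size. Each of the three commuting generators $\sigma_1,\sigma_1',\sigma_3$ has such a curve in $U$. So two of these curves coincide, and a computation modulo $2$ shows that this is impossible.

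Canonical reduction systems are due to Birman, Lubotzky and McCarthy \cite{BLM}. The splitting of a reducible homomorphism into exterior and interior parts is used in \cite{CKM}, and the study of extremal reducing curves and of the points inside them is central to \cite{DHMS}.

\section{The proof of Theorem \ref{main}}

\subsection{Background}

Let $\bMod(S,P)$ be the quotient of $\Mod(S,P)$ by the central subgroup generated by the Dehn twists about the components of $\partial S$. It acts on $\Mod(S,P)$ by conjugation. By the Birman exact sequence, $B(S,P)$ is the fundamental group of the space of configurations of $|P|$ points in $S$. This space is aspherical, so $B(S,P)$ is torsion-free. The sum of the strands of a braid is a $1$-cycle, and this defines the \emph{flux} homomorphism $B(S,P)\to H_1(S;\Z)$. It is $\bMod(S,P)$-equivariant.

A \emph{curve} is an isotopy class of essential nonperipheral simple closed curves in $S-P$. Two curves are \emph{disjoint} if their geometric intersection number is zero. A \emph{disc curve} is a curve $c$ that bounds a disc in $S$. We write $P(c)$ for the set of marked points in this disc and call $|P(c)|$ the \emph{size} of $c$. The discs of two disjoint disc curves are nested or disjoint. Hence
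\begin{equation}\label{samesize}
\text{two disjoint disc curves $c,d$ of the same size satisfy $c=d$ or $P(c)\cap P(d)=\emptyset$.}
\end{equation}

Let $M$ be a multicurve that bounds pairwise disjoint discs $D_1,\dots,D_r$. Collapsing each disc to a marked point gives a smaller set $P/M$ of marked points and an exact sequence
\begin{equation}\label{collapse}
1\to\prod_j B(D_j,P\cap D_j)\to\operatorname{Stab}_{\Mod(S,P)}(M)\to\Mod(S,P/M);
\end{equation}
see \cite[Section 3.6]{FM}. The last map commutes with the maps to $\Mod(S)$. Elements of its kernel are said to be \emph{supported in the discs}.

Write $\CRS(f)$ for the canonical reduction system of $f\in\bMod(S,P)$. A subgroup is \emph{irreducible} if it preserves no nonempty multicurve. We need the following standard facts; see \cite{BLM} and \cite[Chapter 13]{FM} for (1)--(3), \cite{McC} for (4), and \cite[Corollary 7.13]{Iva} for (5).

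\begin{prop}\label{crs}
(1) $\CRS(gfg^{-1})=g\CRS(f)$, and $\CRS(f^k)=\CRS(f)$ for $k\ne0$.\\
(2) A curve with finite $f$-orbit is disjoint from $\CRS(f)$. In particular, commuting elements have disjoint canonical reduction systems.\\
(3) A power of $f$ preserves each piece of the complement of $\CRS(f)$ and is trivial or pseudo-Anosov on it.\\
(4) Commuting pseudo-Anosov elements have the same pair of invariant foliations. An element that exchanges these foliations, or fixes both with stretch factor $1$, has finite order.\\
(5) An infinite normal subgroup of an irreducible group is irreducible.
\end{prop}

\begin{lem}\label{flux}
Let $f\in B(S,P)$ have zero flux, and let $\gamma$ be a curve that is not a disc curve. If $f(\gamma)$ is disjoint from $\gamma$, then $f$ fixes $\gamma$ and its orientation.
\end{lem}
\begin{proof}
Let $f_t$ be an isotopy of $S$ from the identity to $f$. Disjoint representatives of $\gamma$ and $f(\gamma)$ are homotopic in $S$ as oriented curves and are not null-homotopic, so they cobound an annulus $R\subset S$. The $2$-chain swept out by $f_t(\gamma)$ differs from $\pm R$ by a map of a torus to $S$, and such a map is null-homologous. So the sum of the multiplicities of this chain at the points of $P$ is $\pm|P\cap R|$.

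Up to sign, this sum is also the algebraic intersection number of $\gamma$ with the union of the paths $t\mapsto f_t^{-1}(p)$ for $p\in P$. These paths form the braid $f^{-1}$, whose flux is zero. Thus $R$ contains no marked point.
\end{proof}

From now on put $A=A(D_5)$ and $F=F_4$. By \cite[Proposition 2.3 and the remark after it]{CrP}, the group $F$ has a basis $a_1,\dots,a_4$ with $\sigma_1'=a_1\sigma_1$ and
\begin{equation}\label{action}
\sigma_ia_{i-1}\sigma_i^{-1}=a_{i-1}a_i,\qquad
\sigma_ia_{i+1}\sigma_i^{-1}=a_i^{-1}a_{i+1},\qquad
\sigma_ia_j\sigma_i^{-1}=a_j\quad(j\ne i\pm1).
\end{equation}
Put $\sigma_i'=a_i\sigma_i$. It commutes with $\sigma_i$, and \eqref{action} gives
\begin{equation}\label{conj}
\sigma_i'=a_{i+1}\sigma_ia_{i+1}^{-1}\qquad(i\le3).
\end{equation}
We call a conjugate of $\sigma_1$ in $A$ a \emph{twist}, a conjugate of $a_1$ a \emph{loop}, and a conjugate of the triple $(\sigma_1,\sigma_1',a_1)$ a \emph{fork}. Conjugation by $\sigma_i\sigma_{i+1}$ takes $\sigma_i$ to $\sigma_{i+1}$ and $a_i$ to $a_{i+1}$, so each $(\sigma_i,\sigma_i',a_i)$ is a fork. The elements
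\[
a_2a_3=\sigma_3a_2\sigma_3^{-1}\qquad\text{and}\qquad a_2a_3a_4=\sigma_4a_2a_3\sigma_4^{-1}
\]
are loops as well.

For a twist $\tau$, let $K(\tau)$ be the set of $x\in F$ whose class in $H_1(F;\Z/2)$ is fixed by $\tau$. This is a subgroup of index two in $F$, and $K(g\tau g^{-1})=gK(\tau)g^{-1}$. By \eqref{action}, $K(\sigma_1)$ consists of the words with even exponent sum in $a_2$, and $a_4\notin K(\sigma_3)$. Therefore
\begin{equation}\label{K}
K(\sigma_1)\ne K(\sigma_3).
\end{equation}

\subsection{Braid actions}

When a homomorphism is restricted to an invariant subsurface, we have to pass to a subgroup of finite index, and the twisting along the new boundary may be lost. The next definition is designed to survive this operation.

\begin{defn}[\bf Braid action]
A \emph{braid action} on $(S,P)$ consists of a finite index subgroup $G<A$ containing $F$ and of homomorphisms
\[
\varphi:F\to B(S,P),\qquad \psi:G\to\bMod(S,P)
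\]
with the following properties.\\
(i) For $x\in F$, the image of $\varphi(x)$ in $\bMod(S,P)$ is $\psi(x)$.\\
(ii) For $g\in G$ and $x\in F$, we have $\varphi(gxg^{-1})=\psi(g)\varphi(x)\psi(g)^{-1}$.\\
(iii) The image of $G$ in $\bMod(S)$ is abelian.
\end{defn}

We let $G$ act on curves and on marked points through $\psi$. We always denote by $m$ a positive integer such that $g^m\in G$ for all $g\in A$. The rest of this section proves the following statement.

\begin{prop}\label{key}
In every braid action, $\varphi$ is trivial.
\end{prop}

\begin{lem}\label{vanish}
Let $G$ act through an abelian quotient on a torsion-free abelian group $V$. Then every equivariant homomorphism $F\to V$ is zero. In particular, in a braid action all elements of $\varphi(F)$ have zero flux.
\end{lem}
\begin{proof}
By \eqref{action}, the elements $\sigma_i^m$ and $\sigma_{i+1}^m$ preserve the plane spanned by $a_i$ and $a_{i+1}$ in $H_1(F;\mathbb Q)$. They act on it by the matrices
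$\left(\begin{smallmatrix}1&-m\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\m&1\end{smallmatrix}\right)$.
Their commutator has determinant $1$ and trace $2+m^4$, so $1$ is not an eigenvalue. Since the commutator acts trivially on $V$, the homomorphism kills $a_i$ and $a_{i+1}$.
\end{proof}

\begin{lem}\label{periodic}
In a braid action, if $x\in F$ and $\psi(x)$ has finite order, then $\varphi(x)=1$.
\end{lem}
\begin{proof}
We may assume $P\neq\emptyset$. A nonzero power $z$ of $\varphi(x)$ is a product of twists about $\partial S$, and it lies in $B(S,P)$. As $B(S,P)$ is torsion-free, it suffices to show that $z=1$.

If $S$ is a disc, then $z$ is a power of the full twist. Its exponent sum is zero by Lemma \ref{vanish}, so $z=1$. If $S$ is an annulus, then $z$ rotates all marked points $k$ times around the core, for some $k\in\Z$. Its flux is zero, so $k=0$. For every other $S$, the boundary twists are independent in $\Mod(S)$, so again $z=1$.
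\end{proof}

\subsection{A lemma on displaced discs}

The next lemma is the geometric core of the proof. It says that a mapping class supported in small discs can move a large disc off itself only by acting on its two ends.

\begin{lem}\label{displace}
Let $f\in\Mod(S,P)$ be supported in pairwise disjoint discs, each bounded by a disc curve of size at most $s$. Let $c$ be a disc curve of size $s$.\\
(1) If $c$ is disjoint from the boundaries of these discs, then $f(c)=c$.\\
(2) If $f(c)$ is disjoint from $c$ and $f(c)\ne c$, then two of these discs have boundaries $e_1,e_2$ of size exactly $s$ with
\[
P(c)\cup P(f(c))=P(e_1)\cup P(e_2).
\]
\end{lem}
\begin{proof}
In (1), no supporting disc has room to contain the disc of $c$ together with another marked point. So $c$ can be isotoped off the support.

We prove (2). By \eqref{samesize}, $P(c)\cap P(f(c))=\emptyset$. Consider the families of pairwise disjoint discs that support $f$, in which each disc contains at least two marked points and lies in one of the given discs. Choose such a family $E_1,\dots,E_r$ that minimizes $\sum_j(|P\cap E_j|-1)$. Let $e=\bigcup_j\partial E_j$, and let $O$ be the closure of the complement of the $E_j$. Then $O-P$ has negative Euler characteristic. Represent $f$ by a homeomorphism that is the identity on $O$.

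Choose disjoint representatives $c$ and $c'$ of the two curves, both in minimal position with $e$; for instance, make all of them geodesic. The simple closed curve $f(c)$ is also in minimal position with $e$. Hence there is an isotopy $g_t$ of $(S,P)$ that starts at the identity, preserves $e$, and satisfies $g_1f(c)=c'$; see \cite[Lemma 2.9]{FM}.

The arcs of $c\cap O$ and $c'\cap O$ are essential in $O-P$ and pairwise disjoint. We can therefore choose pairwise disjoint rectangles in $O-P$, one for each isotopy class of these arcs, each containing all the arcs of its class. Call these rectangles \emph{bands}, and call their sides on $e$ \emph{gates}.

Let $\alpha$ be an arc of $c\cap O$ and $x$ one of its endpoints. Then $g_1(\alpha)$ is an arc of $c'\cap O$ in the same band as $\alpha$. Moreover,
\begin{equation}\label{gate}
\text{the path $t\mapsto g_t(x)$ is homotopic in $e$, rel endpoints, to a path in the gate containing $x$.}
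\end{equation}
Indeed, in the universal cover of $O-P$ a lift of $\alpha$ joins two boundary lines. The lifted isotopy preserves each of them, and only one lift of the band joins these two lines.

We claim that each arc $\beta$ of $c\cap E_j$ with endpoints on $e$ has both endpoints in the same gate. Suppose that $\beta$ runs from a gate $I$ to a different gate $J$. By \eqref{gate}, the arc $\beta'=g_1f(\beta)$ of $c'\cap E_j$ also runs from $I$ to $J$. It is disjoint from $\beta$, so $\beta$, $\beta'$ and subarcs of $I$ and $J$ bound a disc $R\subset E_j$. The homeomorphism $g_1f$ preserves $E_j$ and its orientation, so $\beta$ and $\beta'$ have the same number of marked points on their left in $E_j$. Hence $R$ contains no marked point. Together with \eqref{gate}, this shows that $f(\beta)$ is homotopic to $\beta$ rel endpoints in $E_j-P$.

We may therefore isotope $f$ inside $E_j$ so that it fixes $\beta$ pointwise. By minimal position, each side of $\beta$ in $E_j$ contains a marked point. Replace $E_j$ by two discs, one on each side of $\beta$, and discard a disc if it contains only one marked point. The new family supports $f$, and $\sum_j(|P\cap E_j|-1)$ has dropped by one. This contradiction proves the claim.

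By the claim, consecutive arcs of $c\cap O$ lie in the same band, and so all of them do. Thus $c$ meets at most two of the discs $E_j$. This is also true if $c$ misses $e$.

Every point of $P(c)$ is moved by $f$, so it lies in some $E_j$. This disc $E_j$ must meet $c$, since otherwise $P\cap E_j$ would be a nonempty $f$-invariant subset of $P(c)$. So $P(c)$ is contained in the union of at most two of the $E_j$. That union is $f$-invariant, so it contains the $2s$ points of $P(c)\cup P(f(c))$. Each $E_j$ contains at most $s$ marked points. Therefore there are exactly two such discs, each contains exactly $s$ marked points, and each has the same marked points as the given disc that contains it.
\end{proof}

\subsection{Irreducible braid actions}

\begin{lem}\label{irreducible}
If $\psi(F)$ is irreducible, then $\varphi$ is trivial.
\end{lem}
\begin{proof}
For a twist $\tau$, put $M(\tau)=\CRS(\psi(\tau^m))$. By Proposition \ref{crs}, we have $M(x\tau x^{-1})=xM(\tau)$ for $x\in F$, and commuting twists have disjoint multicurves.

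Precomposing a braid action with conjugation by an element of $A$ gives another braid action with the same group $\psi(F)$, and it permutes the multicurves $M(\tau)$. So it is enough to prove each of the following claims for one twist or one fork. We use repeatedly that $a_1,a_3,a_4$ commute with $\sigma_1$, and that $a_2M(\sigma_1)=M(\sigma_1')$ by \eqref{conj}.

\begin{claim}[\bf Step 1]
For every twist $\tau$, all curves of $M(\tau)$ are disc curves.
\end{claim}
\begin{proof}
Suppose that $\gamma\in M(\sigma_1)$ is not a disc curve. Each $a_i\gamma$ lies in $M(\sigma_1)\cup M(\sigma_1')$, so it is disjoint from $\gamma$. By Lemmas \ref{flux} and \ref{vanish}, each $a_i$ fixes $\gamma$. This contradicts irreducibility.
\end{proof}

\begin{claim}[\bf Step 2]
For every fork $(\tau,\tau',a)$, the braid $\varphi(a)$ is supported in the discs bounded by the outermost curves of $M(\tau)\cup M(\tau')$.
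\end{claim}
\begin{proof}
Take the fork $(\sigma_1,\sigma_1',a_1)$. Let $t\in\Mod(S,P)$ be a lift of $\psi(\sigma_1^m)$, and put $t'=\varphi(a_2)t\varphi(a_2)^{-1}$. Then $t'$ is a lift of $\psi(\sigma_1'^m)$. By (ii) and \eqref{conj}, the element $t$ commutes with $\varphi(a_1)$, and
\[
t't^{-1}=\varphi(a_2\sigma_1^ma_2^{-1}\sigma_1^{-m})=\varphi(a_1)^m .
\]
So $t$, $t'$ and $\varphi(a_1)$ commute. By Step 1, the complement of the discs of $M(\sigma_1)$ is a single piece $O$ of the complement of $\CRS(t)$. There are two cases.

\smallskip
{\bf Case 1: a power of $t$ is trivial on $O$.} Then $t^\ell=zu$ for some $\ell>0$, where $z$ is a product of twists about $\partial S$ and $u$ is supported in the discs of $M(\sigma_1)$. Conjugating by $\varphi(a_2)$ gives $t'^\ell=zu'$ with the same $z$, where $u'$ is supported in the discs of $M(\sigma_1')$.

Let $M$ be the set of outermost curves of $M(\sigma_1)\cup M(\sigma_1')$. The braid $\varphi(a_1)$ preserves $M$, and $\varphi(a_1)^{m\ell}=u'u^{-1}$ is supported in the discs of $M$. So the image of $\varphi(a_1)$ in the torsion-free group $B(S,P/M)$ has finite order, and is trivial. Now apply \eqref{collapse}.

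\smallskip
{\bf Case 2: a power of $t$ is pseudo-Anosov on $O$.} The curves of $M(\sigma_1')$ are disjoint from $M(\sigma_1)$ and have finite $t$-orbits, so none of them is essential and nonperipheral in $O$. Hence each of them lies in a disc of $M(\sigma_1)$, possibly as its boundary. As $t'$ is conjugate to $t$, the same holds with the roles exchanged. Thus $M(\sigma_1)$ and $M(\sigma_1')$ have the same outermost curves. This multicurve is preserved by all the $a_i$, so it is empty.

Therefore $t$ and $t'$ are commuting pseudo-Anosov elements, and $\psi(a_2)$ preserves their common pair of foliations. If it exchanged the foliations, it would be a nontrivial element of finite order, contrary to Lemma \ref{periodic}. So it fixes each of them. Then $t't^{-1}$ fixes both with stretch factor $1$, and $\psi(a_1)$ has finite order. By Lemma \ref{periodic}, $\varphi(a_1)=1$.
\end{proof}

If all the $M(\tau)$ are empty, then $\varphi$ kills every $a_i$ by Step 2, and we are done. Otherwise let $s$ be the largest size of a curve in any $M(\tau)$. Call a curve of size $s$ \emph{maximal}. By Step 2, Lemma \ref{displace} applies to $\varphi(a)$ for every loop $a$. We will reach a contradiction.

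\begin{claim}[\bf Step 3]
Let $c\in M(\tau)$ be maximal, and let $U$ be the union of the $F$-translates of the set $P(c)$.\\
(a) The stabilizer of $P(c)$ in $F$ is $K(\tau)$. In particular $P(c)$ has exactly two translates.\\
(b) If the pair $(\tau,\tau_2)$ is conjugate to $(\sigma_1,\sigma_2)$, then $M(\tau_2)$ contains a maximal curve $d$ with $P(d)\subset U$.
\end{claim}
\begin{proof}
Take $\tau=\sigma_1$ and $\tau_2=\sigma_2$. For $i=1,3,4$, the twists $\sigma_i$ and $\sigma_i'$ commute with $\sigma_1$, so $c$ is disjoint from $M(\sigma_i)\cup M(\sigma_i')$. By Step 2 and Lemma \ref{displace}(1), the loops $a_1,a_3,a_4$ fix $c$. By irreducibility, $c'=a_2c$ is different from $c$. It lies in $M(\sigma_1')$, so it is disjoint from $c$. Put $U_0=P(c)\sqcup P(c')$.

Each of the three loops $a_2$, $a_2a_3$ and $a_2a_3a_4$ takes $c$ to $c'$. By Lemma \ref{displace}(2), for each of them $U_0$ is the set of marked points in two of its supporting discs. So each of them preserves $U_0$. The loop $a_1$ fixes $c$, and it fixes $c'$ by Lemma \ref{displace}(1). These four loops generate $F$. Hence $U_0$ is $F$-invariant, and $U=U_0$. Now $a_1,a_3,a_4$ preserve $P(c)$ and $U$, while $a_2$ exchanges $P(c)$ and $P(c')$. This proves (a).

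By Step 2 and Lemma \ref{displace}(2) applied to $a_2$, there is a maximal curve $d\in M(\sigma_2)\cup M(\sigma_2')$ with $P(d)\subset U$. If $d\in M(\sigma_2')$, replace it by $a_3^{-1}d$, which lies in $M(\sigma_2)$ by \eqref{conj}. This proves (b).
\end{proof}

After a conjugation we may assume that $M(\sigma_1)$ contains a maximal curve $c$. Let $c'=a_2c\in M(\sigma_1')$ and $U=P(c)\cup P(c')$. The pair $(\sigma_2,\sigma_3)$ is conjugate to $(\sigma_1,\sigma_2)$ by $\sigma_1\sigma_2\sigma_3$. So two applications of Step 3(b) give a maximal curve $d\in M(\sigma_3)$ with $P(d)\subset U$.

The twist $\sigma_3$ commutes with $\sigma_1$ and with $\sigma_1'$, so $d$ is disjoint from $c$ and from $c'$. It shares a marked point with one of them. By \eqref{samesize}, $d=c$ or $d=c'$. By Step 3(a), the stabilizer of $P(d)$ in $F$ is then equal to both $K(\sigma_3)$ and $K(\sigma_1)$. This contradicts \eqref{K}.
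\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[\bf Proof of Proposition \ref{key}]
We induct on $3g+b+|P|$, where $S$ has genus $g$ and $b$ boundary components. The first of the three cases below does not use the induction hypothesis.

\smallskip
{\bf Case 1: $\psi(G)$ is irreducible.} If $\psi(F)$ is finite, then $\varphi$ is trivial by Lemma \ref{periodic}. If $\psi(F)$ is infinite, it is irreducible by Proposition \ref{crs}(5), and Lemma \ref{irreducible} applies.

\smallskip
{\bf Case 2: $\psi(G)$ preserves a multicurve that contains a disc curve.} Let $M$ be the set of its outermost disc curves, with discs $D_1,\dots,D_r$. Collapsing these discs gives a braid action on $(S,P/M)$. By induction $F$ acts trivially there. So \eqref{collapse} lets us write $\varphi=(\varphi_1,\dots,\varphi_r)$ with $\varphi_j:F\to B(D_j,P\cap D_j)$.

The subgroup $G_1<G$ that fixes each curve of $M$ has finite index and contains $F$. Restriction gives $\psi_j:G_1\to\bMod(D_j,P\cap D_j)$, and $(\varphi_j,\psi_j)$ is a braid action. By induction each $\varphi_j$ is trivial.

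\smallskip
{\bf Case 3: $\psi(G)$ preserves a nonempty multicurve $M$ that contains no disc curve.} Let $G_1<G$ be the finite index subgroup that fixes each curve of $M$ with its orientation. By Lemmas \ref{flux} and \ref{vanish}, it contains $F$. Let $Y$ be a component of the complement of an open regular neighborhood of $M$. Restriction gives $\psi_Y:G_1\to\bMod(Y,P\cap Y)$. We extend this to a braid action.

No curve of $M$ bounds a disc, so $\pi_1(Y)$ injects in $\pi_1(S)$. Let $\widehat S$ be the corresponding cover, and identify $Y$ with its homeomorphic lift. The interior of $\widehat S$ is obtained from the interior of $Y$ by adding open collars. Also $Y$ is the only component of its preimage that carries all of $\pi_1(\widehat S)$.

Suppose that $f\in B(S,P)$ preserves $Y$. Lift an isotopy from the identity to $f$ to an isotopy of $\widehat S$ that starts at the identity. Its final map preserves $Y$ and agrees there with $f$. So the tracks of the points of $P\cap Y$ form a braid $f_Y\in B(Y,P\cap Y)$, whose image in $\bMod(Y,P\cap Y)$ is the restriction of $f$. The map $f\mapsto f_Y$ is a homomorphism, and it commutes with conjugation by mapping classes that preserve $Y$.

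Put $\varphi_Y(x)=\varphi(x)_Y$. Properties (i) and (ii) hold for $(\varphi_Y,\psi_Y)$. By (iii), a commutator of elements of $\psi(G_1)$ is the image of a braid of $S$. It therefore restricts to the image of a braid of $Y$, and is trivial in $\bMod(Y)$. So (iii) holds too.

By induction every $\varphi_Y$ is trivial. Hence $\psi(F)$ lies in the free abelian group generated by the Dehn twists about $M$ \cite[Proposition 3.20]{FM}. The group $G_1$ acts trivially on this group, so $\psi(F)$ is trivial by Lemma \ref{vanish}. By Lemma \ref{periodic}, $\varphi$ is trivial.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $\rho:A(D_n)\to B(S,P)$ be a homomorphism. Compose it with the map $A\to A(D_n)$ that sends $\sigma_1',\sigma_1,\dots,\sigma_4$ to the generators of the same name. The result is a braid action with $G=A$. By Proposition \ref{key}, $\rho(\sigma_1'\sigma_1^{-1})=1$. This element normally generates the kernel of $\pi$.
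\end{proof}

\section{Surfaces of small genus}

In this section we deduce Theorem \ref{genus} from Proposition \ref{key}.

\subsection{Forgetting the marked points}

We use two known results. The first is that the commutator subgroup $[B_n,B_n]$ is perfect for $n\ge5$ \cite{GL}. The second is the following part of Castel's classification.

\begin{thm}[\bf Castel \cite{Cas}]\label{castel}
Let $n\ge6$, and let $S$ have negative Euler characteristic and genus $g<\frac n2-1$. Then every homomorphism $B_n\to\bMod(S)$ has cyclic image.
\end{thm}

\begin{lem}\label{cyclic}
Let $n\ge5$ and let $S$ have genus $g<\lfloor(n-1)/2\rfloor$. Then every homomorphism $A(D_n)\to\Mod(S)$ sends all the standard generators to the same element.
\end{lem}
\begin{proof}
Let $H<\Mod(S)$ be the image of $[B_n,B_n]$. It is perfect, and we first show that it is trivial.

Suppose that $g\le1$. By the Birman exact sequences, $\Mod(S)$ has a finite subnormal series whose quotients are abelian, free, or $\mathrm{SL}_2(\Z)$. None of these has a nontrivial perfect subgroup; for $\mathrm{SL}_2(\Z)$ this is because its commutator subgroup is free. So $H=1$.

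Suppose that $g\ge2$. Then $n\ge7$ and $g<\frac n2-1$. By Theorem \ref{castel}, $H$ lies in the abelian kernel of $\Mod(S)\to\bMod(S)$. So $H=1$.

Thus $\sigma_1,\dots,\sigma_{n-1}$ have a common image $y$. The image of $\sigma_1'$ commutes with $y$, since $\sigma_1'$ commutes with $\sigma_3$. It also satisfies the braid relation with $y$, since $\sigma_1'$ does so with $\sigma_2$. Hence it equals $y$.
\end{proof}

\subsection{The proof of Theorem \ref{genus}}

\begin{proof}[\bf Proof of Theorem \ref{genus}]
Let $\rho:A(D_n)\to\Mod(S,P)$ be a homomorphism, where $S$ has genus less than $\lfloor(n-1)/2\rfloor$. By Lemma \ref{cyclic}, its composition with $\Mod(S,P)\to\Mod(S)$ has cyclic image and kills the kernel of $\pi$. So the composition of $\rho$ with $A\to A(D_n)$ maps $F$ into $B(S,P)$, and it defines a braid action with $G=A$. Proposition \ref{key} gives $\rho(\sigma_1')=\rho(\sigma_1)$. This proves (1).

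The map $\pi$ is not injective, so (1) gives the lower bound in (2). The Perron--Vannier embedding \cite{PV}, in the form of \cite[Theorem 3.5]{CaP}, attains this bound on a surface with at most two boundary components and one marked point.
\end{proof}

\small
\begin{thebibliography}{DHMS}

\bibitem[BLM]{BLM} J.~S. Birman, A.~Lubotzky and J.~McCarthy. Abelian and solvable subgroups of the mapping class groups. \emph{Duke Math. J.} 50 (1983), 1107--1120.

\bibitem[Cas]{Cas} F.~Castel. Geometric representations of the braid groups. \emph{Ast\'erisque} 378 (2016). arXiv:1104.3698.

\bibitem[CaP]{CaP} F.~Castel and L.~Paris. Endomorphisms of Artin groups of type $D$. arXiv:2307.02880.

\bibitem[CKM]{CKM} L.~Chen, K.~Kordek and D.~Margalit. Homomorphisms between braid groups. arXiv:1910.00712.

\bibitem[CM]{CM} L.~Chen and A.~Mukherjea. From braid groups to mapping class groups. arXiv:2011.13020.

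\bibitem[Cri]{Crisp} J.~Crisp. Injective maps between Artin groups. In \emph{Geometric group theory down under}, de Gruyter, 1999, 119--137.

\bibitem[CrP]{CrP} J.~Crisp and L.~Paris. Artin groups of type $B$ and $D$. \emph{Adv. Geom.} 5 (2005), 607--636.

\bibitem[DHMS]{DHMS} R.~De Pool, P.~Huxford, D.~Minahan and J.~Schillewaert. Rigidity of maps between configuration spaces. arXiv:2607.05826.

\bibitem[FM]{FM} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[GL]{GL} E.~A. Gorin and V.~Ya. Lin. Algebraic equations with continuous coefficients and some problems of the algebraic theory of braids. \emph{Math. USSR-Sb.} 7 (1969), 569--596.

\bibitem[Iva]{Iva} N.~V. Ivanov. \emph{Subgroups of Teichm\"uller modular groups}. Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[McC]{McC} J.~D. McCarthy. Normalizers and centralizers of pseudo-Anosov mapping classes. Preprint, 1982.

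\bibitem[PV]{PV} B.~Perron and J.~P. Vannier. Groupe de monodromie g\'eom\'etrique des singularit\'es simples. \emph{Math. Ann.} 306 (1996), 231--245.

\bibitem[Rou]{Rou} S.~K. Roushon. A representation of generalized braid group in classical braid group. arXiv:math/0108167.

\end{thebibliography}

\end{document}
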